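\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
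\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Conformal optimization of eigenvalues on surfaces\\ with infinite symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vinokurov proved an existence and regularity theorem for metrics that maximize a Laplace or Steklov eigenvalue in a conformal class on a compact surface, subject to a finite symmetry group. We remove the compactness assumption. The theorem holds for every proper cocompact conformal action of a discrete group and every real index, with the spectrum counted by von Neumann dimension. We then solve the Laplace problem completely for all seventeen crystallographic groups of the plane. The solution rests on an exact Weyl law for equivariant harmonic maps from $\R^2$ to spheres. It gives the optimal lower bound for the integrated density of states of a planar periodic Schr\"odinger operator in terms of the mean of its potential, and the asymptotics of the equivariant suprema on tori with large finite symmetry groups.
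\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $(\Sigma,[g])$ be a connected surface with a conformal class, and let $\Delta_g\geq0$ be the Laplacian. Suppose first that $\Sigma$ is closed and that a finite group $\G$ acts on it conformally. Write $0=\lambda_0(g)<\lambda_1(g)\leq\cdots$ for the eigenvalues, and let $\Lambda_k(\Sigma,[g];\G)$ be the supremum of $\lambda_k\cdot\Area$ over the invariant metrics in $[g]$. Let $\mathbb N_\G$ be the additive monoid generated by the cardinalities of the orbits. Our starting point is the following result.

\begin{proposition}[\cite{Vin25a}]\label{prop:finite}
One has
\[
\Lambda_k(\Sigma,[g];\G)\geq\max_{b\in\mathbb N_\G,\ 1\leq b\leq k}\{\Lambda_{k-b}(\Sigma,[g];\G)+8\pi b\}.
\]
When equality fails, the supremum is attained by $|d\Phi|_g^2\,g$, where $\Phi$ is a smooth equivariant harmonic map to a sphere.
\end{proposition}

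The same paper proves a Steklov analogue and computes the suprema on the sphere and the disk. For the trivial group the existence theory goes back to \cite{Pet18,Pet19,KNPP22}; see \cite{Vin25b,Vin26} for higher dimensions and general measures, and \cite{KKMS24,Ros26} for symmetric extremal metrics and minimal surfaces. All these results concern compact spaces.

Here we treat infinite groups as well. The surface is then noncompact, the spectrum is typically continuous, and there are no finite-dimensional eigenspaces from which to build $\Phi$. We show that Proposition~\ref{prop:finite} and its Steklov analogue persist. On the Euclidean plane we also decide exactly when the inequality is strict, compute the supremum, and describe the maximizers.

\subsection{Existence and regularity of the maximizers}

Throughout, a discrete group $\G$ acts on $(\Sigma,[g])$ conformally, faithfully, properly and with compact quotient. We call such an action \emph{geometric}. Neither $\Sigma$ nor the quotient has to be orientable. The stabilizers $\G_p$ are finite of bounded order, and we take the reference metric $g$ to be invariant. An integral over $\Sigma/\G$ is an integral over a fundamental domain.

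Assume $\partial\Sigma=\varnothing$. Following Atiyah \cite{Ati76}, let $N_g(\lambda)$ be the von Neumann $\G$-dimension of the spectral subspace of $\Delta_g$ for the interval $[0,\lambda)$. For a lattice acting on $\R^2$, this is the integrated density of states per cell. For a real number $t\geq0$, set
\begin{gather*}
\lambda(t,g)=\sup\{\lambda\geq0: N_g(\lambda)\leq t\},\qquad
\overline\lambda(t,g)=\lambda(t,g)\Area_g(\Sigma/\G),\\
\Lambda(t)=\Lambda(t;\Sigma,[g];\G)=\sup\{\overline\lambda(t,\tilde g):\tilde g\in[g]\text{ is $\G$-invariant}\}.
\end{gather*}
Degenerate conformal factors are covered by \eqref{eq:degenerate} below. For $Z\subset\Sigma$, let $\cB_\G(Z)\subset[0,\infty)$ be the additive monoid generated by the numbers $1/|\G_p|$, $p\in Z$. It is a discrete set containing $0$. If $\G$ is finite, then
\begin{equation}\label{eq:dictionary}
\lambda(k/|\G|,g)=\lambda_k(g),\qquad \Lambda_k(\Sigma,[g];\G)=|\G|\,\Lambda(k/|\G|),\qquad \mathbb N_\G=|\G|\,\cB_\G(\Sigma).
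\end{equation}
A map from $\Sigma$ to a separable real Hilbert space $\cH$ is \emph{equivariant} if it intertwines the action with some orthogonal representation of $\G$. We write $\Sph(\cH)$ and $\mathbb B(\cH)$ for the unit sphere and the closed unit ball. A maximum over the empty set is $0$.

\begin{theorem}\label{thm:main}
Let $\G$ act geometrically on a connected surface $(\Sigma,[g])$ without boundary, and let $t\geq0$. Then $\Lambda(t)$ is finite and
\begin{equation}\label{eq:gap}
\Lambda(t)\geq\max_{b\in\cB_\G(\Sigma),\ 0<b\leq t}\{\Lambda(t-b)+8\pi b\}.
\end{equation}
If \eqref{eq:gap} is strict, then some nonconstant smooth equivariant harmonic map $\Phi\colon\Sigma\to\Sph(\cH)$ satisfies $\lambda(t,|d\Phi|_g^2g)=1$ and
\[
\Lambda(t)=\overline\lambda(t,|d\Phi|^2_g\,g)=\int_{\Sigma/\G}|d\Phi|_g^2\,dv_g .
\]
If $\Sigma$ is compact, $\cH$ can be taken finite-dimensional.
\end{theorem}

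By \eqref{eq:dictionary}, Proposition~\ref{prop:finite} is the case of a finite group. If $\partial\Sigma\neq\varnothing$, we define $\sigma(t,g)$, $\overline\sigma(t,g)$ and $\mathfrak S(t)$ in the same way, using the Dirichlet-to-Neumann operator and the length of $\partial\Sigma/\G$.

\begin{theorem}\label{thm:steklov}
Let $\G$ act geometrically on a connected surface $(\Sigma,[g])$ with nonempty boundary, and let $t\geq0$. Then $\mathfrak S(t)$ is finite and
\begin{equation}\label{eq:gap-steklov}
\mathfrak S(t)\geq\max_{b\in\cB_\G(\partial\Sigma),\ 0<b\leq t}\{\mathfrak S(t-b)+2\pi b\}.
\end{equation}
If \eqref{eq:gap-steklov} is strict, then some nonconstant smooth equivariant free boundary harmonic map $\Phi\colon\Sigma\to\mathbb B(\cH)$ satisfies $\sigma(t,|\partial_\nu\Phi|^2g)=1$ and
\[
\mathfrak S(t)=\overline\sigma(t,|\partial_\nu\Phi|^2g)=\int_{\Sigma/\G}|d\Phi|_g^2\,dv_g .
\]
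Here $|\partial_\nu\Phi|>0$, and any positive invariant extension of it to $\Sigma$ may be used. If $\Sigma$ is compact, $\cH$ can be taken finite-dimensional.
\end{theorem}

\begin{corollary}\label{cor:small}
Let $\G$ be infinite and $t>0$. If $t|\G_p|<1$ for all $p\in\Sigma$, respectively all $p\in\partial\Sigma$, then $\Lambda(t)$, respectively $\mathfrak S(t)$, is attained as above.
\end{corollary}

\subsection{Applications}

\subsubsection{Conformal actions on \texorpdfstring{$\R^2$}{the plane}}

A similarity with ratio different from $1$ has infinite order and a fixed point. Hence the groups acting geometrically on $\R^2$ are the crystallographic groups. Put $h=\max_p|\G_p|$. The classification gives the following values.
\begin{center}
\begin{tabular}{c|l}
$h$&$\G$\\\hline
1&p1, pg\\
2&p2, pm, cm, pmg, pgg\\
3&p3\\
4&pmm, cmm, p4, p4g\\
6&p3m1, p31m, p6\\
8&p4m\\
12&p6m
\end{tabular}
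\end{center}
In each case all the orders $|\G_p|$ divide $h$, so $\cB_\G(\R^2)=\{0,\frac1h,\frac2h,\dots\}$.

\begin{theorem}\label{thm:plane}
For every crystallographic group $\G$ of the plane and every $t\geq0$,
\[
\Lambda(t;\R^2;\G)=4\pi\Bigl(t+\frac{\lfloor ht\rfloor}{h}\Bigr).
\]
If $0<t<1/h$, the flat metric is a maximizer. The maximizers with bounded conformal factor are then, up to scale, exactly the metrics $|d\Phi|^2g_{\R^2}$, where $\Phi\colon\R^2\to\Sph(\cH)$ is smooth, equivariant and harmonic with $\int_{\R^2/\G}|d\Phi|^2=4\pi t$.

If $t\geq1/h$, equality holds in \eqref{eq:gap}, and no metric with bounded conformal factor attains the supremum.
\end{theorem}

The main ingredient, apart from Theorem~\ref{thm:main}, is that Weyl's law has no remainder for the potential of a harmonic map. For an invariant function $V$ on $\R^2$, let $N(V)$ be the $\G$-dimension of the negative spectral subspace of $\Delta-V$.

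\begin{theorem}\label{thm:weyl}
Let $\Phi\colon\R^2\to\Sph(\cH)$ be a smooth harmonic map that is equivariant under a crystallographic group $\G$. Then
\[
N(|d\Phi|^2)=\frac1{4\pi}\int_{\R^2/\G}|d\Phi|^2\,dx\,dy .
\]
\end{theorem}

For comparison, a generic rational map $\Sph^2\to\Sph^2$ has spectral index $\frac1{4\pi}\int|d\Phi|^2-1$ \cite{MR91,EK93}. For harmonic spheres in general there is a lower bound with a square root remainder \cite{Kar21}, which is the tool used in \cite{Vin25a}. A different spectral formula for the energy of harmonic tori, through the spectral curve, is due to Hitchin \cite{Hit90}.

\begin{remark}
The flat maximizer need not be unique. With Jacobi functions of modulus $k\in(0,1)$, the map $(e^{iky}\operatorname{cn}x,\operatorname{sn}x)\in\Sph^2$ is harmonic, and its energy density is $1+k^2-2k^2\operatorname{sn}^2x$. It is equivariant under the lattice $2K(k)\mathbb Z\times\ell\mathbb Z$ for every $\ell>0$. For small $\ell$ it therefore gives a maximizer.
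\end{remark}

\subsubsection{Periodic Schr\"odinger operators}

\begin{corollary}\label{cor:ids}
Let $V\in L^2_{loc}(\R^2)$ be a real function, of arbitrary sign, that is periodic under a lattice $L$. Let $N=N(V)$ be the number of negative states of $\Delta-V$ per cell. Then
\begin{equation}\label{eq:ids}
\int_{\R^2/L}V\leq4\pi\bigl(N+\lfloor N\rfloor\bigr).
\end{equation}
For every $L$ and $t\geq0$, the supremum of the left side subject to $N(V)\leq t$ equals $4\pi(t+\lfloor t\rfloor)$. For bounded $V$, equality holds in \eqref{eq:ids} if and only if $N<1$ and $V=|d\Phi|^2$ for a smooth equivariant harmonic map $\Phi\colon\R^2\to\Sph(\cH)$.
\end{corollary}

In particular, if $W$ is periodic with mean $\overline W$, then the integrated density of states of $\Delta+W$ per unit area at energy $E$ is at least
\[
\min\Bigl\{\frac{E-\overline W}{4\pi},\ \frac1{\Area(\R^2/L)}\Bigr\}.
\]
Testing with plane waves proves this while the free Fermi disk fits inside the Brillouin zone, a range of $N$ that shrinks to zero for elongated lattices. The expression $(E-\overline W)/4\pi$ also gives the first two terms of the high energy expansion \cite{PS09}. For lower bounds with unspecified constants on compact manifolds, see \cite{GNY04,GNS16}.

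\subsubsection{Finite actions on tori}

Theorem~\ref{thm:plane} also determines the asymptotics of the compact problem. Let $L$ be the translation lattice of a crystallographic group $\G$. The finite group $G_n=\G/nL$ acts on the torus $\mathbb T_n=\R^2/nL$, whose conformal type does not depend on $n$. Its smallest orbit has $m_n=|G_n|/h$ points.

\begin{corollary}\label{cor:tori}
If $k_n/m_n$ converges to a real number that is not an integer, then
\[
\Lambda_{k_n}(\mathbb T_n;G_n)=4\pi\bigl(k_n+m_n\lfloor k_n/m_n\rfloor\bigr)+o(m_n).
\]
\end{corollary}

\begin{remark}\label{rem:hyperbolic}
On $\Sph^2$, by \cite{Vin25a}, and on $\R^2$, by Theorem~\ref{thm:plane}, one has
\begin{equation}\label{eq:model}
\Lambda(t)=\max_{b\in\cB_\G(\Sigma),\ b\leq t}\{\overline\lambda(t-b,g_0)+8\pi b\},
\end{equation}
where $g_0$ has constant curvature. We do not know whether \eqref{eq:model} holds on the hyperbolic plane. There Theorem~\ref{thm:main} gives the inequality $\geq$, and Corollary~\ref{cor:small} gives maximizers for small $t>0$, but we have not been able to identify them.
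\end{remark}

\subsection{Ideas of the proofs}

As in \cite{GNS16,KNPP22}, we maximize the integral of a potential subject to a bound on its index. The overall plan of the existence proof is that of \cite{KNPP22,Vin25a}, but each step needs an argument that tolerates continuous spectrum.

\begin{enumerate}
\item We penalize the problem by the $L^2$ norm of the potential. The Lagrange multiplier is an invariant positive semidefinite kernel, obtained as a limit of approximate eigenfunctions. It defines a Hilbert space valued solution of the Ginzburg--Landau equation. That equation was brought into eigenvalue optimization by Karpukhin and Stern \cite{KS24}. Hilbert spheres and multipliers at the edge of the essential spectrum appear in \cite{Vin25b,Vin26}. Equivariant harmonic maps to Hilbert spheres arise as limits in the work of Song \cite{Son24}.
\item A blow-up and a barrier show that the potentials stay bounded wherever no mass concentrates. The argument does not depend on the dimension of the target.
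\item We construct no bubble tree. Instead we place many copies of a concentrating measure on one sphere or disk, and apply the known sharp inequality there. This shows that an atom of mass $w$ costs at least $w/8\pi$, respectively $w/2\pi$, negative directions.
\item For Theorem~\ref{thm:weyl}, we take the Cauchy--Riemann operator of the loop of flat connections associated with $\Phi$ \cite{Uhl89,Seg89} and substitute the backward shift for the loop parameter. The resulting operator is hyponormal, and its self-commutator has rank one at each point. A resolvent trace, in the spirit of \cite{HH73,BS73,Cal78}, equals $\frac1{4\pi}\int|d\Phi|^2$ by a local computation and counts the negative states in a low energy limit.
\end{enumerate}

\section{Preliminaries}

\subsection{The index of an invariant form}

We use Hilbert $\G$-modules and their dimension $\dim_\G$ as in \cite[\S1.1]{Luc02}, complexifying real spaces when needed. The dimension is additive and continuous along increasing unions. If a bounded equivariant operator $E\to F$ is injective, then $\dim_\G E\leq\dim_\G F$. The module induced from a $k$-dimensional representation of $\G_p$ has dimension $k/|\G_p|$. Passing to a subgroup of finite index multiplies dimensions by that index.

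Fix a smooth compactly supported function $\phi\geq0$ with $\sum_\gamma\phi\circ\gamma=1$, so that $\int_{\Sigma/\G}f=\int_\Sigma\phi f$ for invariant $f$. The isometric embedding $u\mapsto(\sqrt\phi\,(u\circ\gamma),\sqrt\phi\,d(u\circ\gamma))_{\gamma\in\G}$ makes $H^1(\Sigma)$ a Hilbert $\G$-module.

A bounded invariant quadratic form $Q$ on a Hilbert module is represented by a self-adjoint operator. Let $E_-$ and $E_+$ be its spectral subspaces for $(-\infty,0)$ and $[0,\infty)$, and put $\ind_\G Q=\dim_\G E_-$.

\begin{lemma}\label{lem:index}
Let $T$ be a bounded equivariant operator.
\begin{enumerate}
\item If $T$ takes values in $F$ and $Q\geq0$ on $\ker T$, then $\ind_\G Q\leq\dim_\G F$.
\item If $Q(u)\geq cQ'(Tu)$ for some $c>0$ and all $u$, then $\ind_\G Q\leq\ind_\G Q'$.
\item If $Q_n\to Q$ in norm, then $\ind_\G Q\leq\liminf\ind_\G Q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
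In (1), $T$ is injective on $E_-$. For (2), apply (1) to $T$ followed by the negative spectral projection of $Q'$. In (3), for each $\delta>0$ we have $\ind_\G(Q+\delta\|\cdot\|^2)\leq\ind_\G Q_n$ for large $n$ by (2). The left side increases to $\ind_\G Q$ as $\delta\to0$.
\end{proof}

\subsection{Potentials as quadratic forms}

To handle both problems together, set
\[
(Z,m,\kappa)=(\Sigma,v_g,8\pi)\ \text{ if }\partial\Sigma=\varnothing,\qquad
(Z,m,\kappa)=(\partial\Sigma,s_g,2\pi)\ \text{ if }\partial\Sigma\neq\varnothing,
\]
where $s_g$ is arc length. For an invariant function $V$ on $Z$, let $\M(V)=\int_{Z/\G}V\,dm$. Let $\cV$ be the Hilbert space of real invariant functions with $\M(V^2)<\infty$. For $V\in\cV$ and $u\in H^1(\Sigma)$, define
\[
Q_V(u)=\int_\Sigma|du|^2dv_g-\int_ZVu^2dm,\qquad N(V)=\ind_\G Q_V .
\]

Let $\Omega\supset\supp\phi$ be a compact connected Lipschitz domain. The map $H^1(\Omega)\to L^q(\Omega,m)$ is compact for $q<\infty$. Summing over the translates of $\Omega$, we see that $Q_V$ is bounded and that
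\begin{equation}\label{eq:weak}
V_n\rightharpoonup V\text{ in }\cV\quad\Longrightarrow\quad Q_{V_n}\to Q_V\text{ in norm}.
\end{equation}
If $V\geq0$ and $V\neq0$, the Poincar\'e inequality on $\Omega$ similarly gives $\|u\|^2_{H^1}\leq C_V(\int|du|^2dv_g+\int Vu^2dm)$. For $\theta\in(0,1)$ and $\eta=\frac{1-\theta}{(1+\theta)C_V}$, it follows that
\begin{equation}\label{eq:absorb}
Q_V(u)+\eta\|u\|_{H^1}^2\leq\frac2{1+\theta}\,Q_{\theta V}(u).
\end{equation}

If an invariant metric in $[g]$ induces the measure $\rho m$ on $Z$, its counting function at $\lambda$ equals $N(\lambda\rho)$ by the spectral theorem. Thus its eigenvalue of index $t$ is
\begin{equation}\label{eq:degenerate}
\sup\{\lambda\geq0:N(\lambda\rho)\leq t\}.
\end{equation}
We use this as the definition for any bounded invariant $\rho\geq0$, $\rho\neq0$. A finite supremum in \eqref{eq:degenerate} is a maximum, by Lemma~\ref{lem:index}(3).

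By \eqref{eq:absorb} and Lemma~\ref{lem:index}(2), every $W$ close enough to $\theta V$ in $\cV$ has $N(W)\leq N(V)$. Such a $W$ can be chosen smooth and positive. Therefore $\Lambda(t)$, respectively $\mathfrak S(t)$, equals
\begin{equation}\label{eq:L}
\cL(t):=\sup\{\M(V):V\in\cV\cap L^\infty,\ V\geq0,\ N(V)\leq t\}.
\end{equation}

We need two known inequalities. For smooth metrics, $\lambda_k\cdot\Area\leq8\pi k$ on $\Sph^2$ \cite{KNPP21}, and $\sigma_k\cdot\operatorname{Length}\leq2\pi k$ on $\mathbb D^2$ \cite{HPS75}. By \eqref{eq:L} for the trivial group, they say that
\begin{equation}\label{eq:sharp}
\int V\,dm\leq\kappa\,\ind Q_V\qquad\text{for bounded }V\geq0\text{ on }\Sph^2\text{ or }\partial\mathbb D^2 .
\end{equation}

Near a point $p\in Z$ we use a conformal coordinate $z$ in which $\G_p$ acts orthogonally. We write $B_r$ for the disk $|z|<r$, or the upper half-disk if $p\in\partial\Sigma$. The coordinate is scaled so that the translates of $\overline B_1$ centered at different points of $\G p$ are disjoint.

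\subsection{Eigenmaps}\label{sec:eigenmaps}

A \emph{test function} is a smooth compactly supported function on $\Sigma$; its support may meet $\partial\Sigma$. The \emph{components} of $\Phi\colon\Sigma\to\cH$ are the functions $\Phi^a=a\cdot\Phi$ with $|a|\leq1$.

\begin{definition}
An \emph{eigenmap} of $V\in\cV$ is a continuous equivariant map $\Phi\colon\Sigma\to\cH$ whose components lie in $H^1_{loc}$ and satisfy $Q_V(\Phi^a,\varphi)=0$ for all test functions $\varphi$.
\end{definition}

A $C^{k,\alpha}$ bound that is uniform over the components is a $C^{k,\alpha}$ bound for $\Phi$. So scalar elliptic estimates apply, with constants independent of $\cH$. We use the following consequences.

\begin{itemize}
\item If $u\in H^1_{loc}$, then $Vu\in L^{3/2}_{loc}(m)$, and solutions with $L^{3/2}$ interior and Neumann data are H\"older continuous. Together with Caccioppoli's inequality, this gives, for some $\alpha>0$,
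\begin{equation}\label{eq:holder}
\|\Phi^a\|_{H^1(\Omega)}+\|\Phi\|_{C^{0,\alpha}(\Omega)}\leq C(V)\max|\Phi| .
\end{equation}
\item Let $V$ be bounded. If $\partial\Sigma=\varnothing$, then $\Phi\in C^{1,\alpha}$ for all $\alpha<1$. Otherwise $\Phi\in C^{0,\alpha}$ for all $\alpha<1$. In that case $\Phi$ is harmonic in the interior, so locally
\begin{equation}\label{eq:gradient}
|d\Phi|\leq C[\Phi]_{C^{0,\alpha}}\dist(\cdot,\partial\Sigma)^{\alpha-1},
\end{equation}
and $d\Phi\in L^q_{loc}$ for every $q<\infty$.
\end{itemize}

Summing Caccioppoli's inequality over an orthonormal basis of $\cH$ shows that $|d\Phi|\in L^2_{loc}$ for every eigenmap. Testing the equation of each component with $\varphi\Phi^a$ and summing gives
\begin{equation}\label{eq:norm}
\frac12\int\langle d|\Phi|^2,d\varphi\rangle\,dv_g+\int|d\Phi|^2\varphi\,dv_g=\int V|\Phi|^2\varphi\,dm
\end{equation}
for bounded compactly supported $\varphi\in H^1$. Replacing $\varphi$ by $\phi\varphi$, we obtain the same identity over $\Sigma/\G$ for bounded invariant $\varphi\in H^1_{loc}$. By the maximum principle, $|\Phi|$ attains its maximum on $Z$.

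\begin{lemma}\label{lem:kernel}
Let $\Phi_n\colon\Sigma\to\cH_n$ be equivariant, uniformly bounded and equicontinuous. Suppose that their components are uniformly bounded in $H^1_{loc}$, and that $\sup_a|Q_V(\Phi_n^a,\varphi)|\to0$ for each test function $\varphi$. Then, along a subsequence, $|\Phi_n|^2\to|\Phi|^2$ uniformly for some eigenmap $\Phi$ of $V$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the kernels $\Phi_n(x)\cdot\Phi_n(y)$ subconverge locally uniformly to a continuous positive semidefinite kernel $k$ with $k(\gamma x,\gamma y)=k(x,y)$. Each $k(\cdot,y)$ is an $H^1_{loc}$ solution of $Q_V(\,\cdot\,,\varphi)=0$. Let $\cH$ be the reproducing kernel space of $k$, and put $\Phi(x)=k(\cdot,x)$. This map is continuous and equivariant, and $|\Phi(x)|^2=k(x,x)$. Its components are uniform limits of linear combinations of the functions $k(\cdot,y)$. By Caccioppoli's inequality they are solutions too.
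\end{proof}

\section{Proof of existence and regularity}

\subsection{Constructing a maximizing sequence}

The next statement replaces the subdifferential calculus of the compact case.

\begin{lemma}\label{lem:multiplier}
Let $V,f\in\cV$. Then either $f=|\Phi|^2$ a.e.\ on $Z$ for an eigenmap $\Phi$ of $V$, or there is $\zeta\in\cV$ such that $\M(f\zeta)>0$ and $N(V+s\zeta)\leq N(V)$ for all small $s>0$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\cV$ consist of the functions $|\Phi|^2|_Z$, where $\Phi$ is an eigenmap of $V$. Direct sums show that $\mathcal C$ is a convex cone. By \eqref{eq:holder} and Lemma~\ref{lem:kernel}, its elements with maximum $1$ form a compact set. This set generates $\mathcal C$ and omits $0$, so $\mathcal C$ is closed.

Suppose $f\notin\mathcal C$. Separate $f$ from $\mathcal C$ by an element of $\cV$, and subtract a small positive constant from that element. We obtain $\zeta$ with
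\[
\M(f\zeta)>0,\qquad \M(\rho\zeta)<0\quad\text{for all }\rho\in\mathcal C\setminus\{0\}.
\]
Let $T$ be the operator representing $Q_V$ on $H^1(\Sigma)$. By Lemma~\ref{lem:index}(1), it suffices to show that $Q_{V+s\zeta}\geq0$ on the subspace $E_+$ of $T$ for small $s>0$. If this fails, there are $s_n\to0$ and unit vectors $u_n\in E_+$ with
\begin{equation}\label{eq:bad}
0\leq Q_V(u_n)<s_n\int\zeta u_n^2\,dm .
\end{equation}
Since $T\geq0$ on $E_+$, we get $Tu_n\to0$. Put $w_n=u_n-Tu_n$. Then $w_n-u_n\to0$, $Tw_n\to0$, and
\[
\langle w_n,\varphi\rangle_{H^1}=\int u_n\varphi\,dv_g+\int Vu_n\varphi\,dm .
\]

Consider $\Phi_n(x)=(w_n(\gamma x))_{\gamma\in\G}$. If $a\in\ell^2(\G)$ and $|a|\leq1$, then $\sum a_\gamma u_n\circ\gamma$ and $\Phi_n^a=\sum a_\gamma w_n\circ\gamma$ are uniformly bounded in $H^1_{loc}$ by the Cauchy--Schwarz inequality. They are related by the last equation, so $\Phi_n^a$ is uniformly bounded in $C^{0,\alpha}$. Moreover, $|Q_V(\Phi_n^a,\varphi)|\leq C(\varphi)\|Tw_n\|\to0$. Hence Lemma~\ref{lem:kernel} applies to the equivariant maps $\Phi_n\colon\Sigma\to\ell^2(\G)$ and yields an eigenmap $\Phi$.

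An integral of $|\Phi_n|^2$ over the quotient is an integral of $w_n^2$ upstairs. Passing to the limit in \eqref{eq:bad} and in the identity $1=Q_V(u_n)+\int u_n^2dv_g+\int Vu_n^2dm$, we find
\[
\M(\zeta|\Phi|^2)\geq0,\qquad\int_{\Sigma/\G}|\Phi|^2dv_g+\M(V|\Phi|^2)=1 .
\]
The second relation shows that $\Phi\neq0$, so $|\Phi|^2|_Z\in\mathcal C\setminus\{0\}$. The first then contradicts the choice of $\zeta$.
\end{proof}

\begin{proposition}\label{prop:sequence}
Fix $t\geq0$. For every $\epsilon>0$ there are a smooth $V_\epsilon\in\cV$ with $N(V_\epsilon)\leq t$ and a smooth eigenmap $\Phi_\epsilon$ of $V_\epsilon$ such that
\begin{equation}\label{eq:GL}
|\Phi_\epsilon|\leq1\ \text{ on }\Sigma,\qquad\epsilon V_\epsilon=1-|\Phi_\epsilon|^2\ \text{ on }Z,
\end{equation}
and $\M(V_\epsilon)\to\cL(t)$ as $\epsilon\to0$. Furthermore,
\begin{equation}\label{eq:signed}
\cL(t)=\sup\{\M(V):V\in\cV,\ N(V)\leq t\}.
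\end{equation}
\end{proposition}

\begin{proof}
The set $\{V\in\cV:N(V)\leq t\}$ contains $0$. It is weakly sequentially closed by \eqref{eq:weak} and Lemma~\ref{lem:index}(3). So the functional $\M(V)-\frac\epsilon2\M(V^2)$ attains its maximum on this set, at some $V_\epsilon$.

Apply Lemma~\ref{lem:multiplier} with $f=1-\epsilon V_\epsilon$. The second alternative would increase the functional, so $1-\epsilon V_\epsilon=|\Phi_\epsilon|^2$ for an eigenmap $\Phi_\epsilon$. Schauder estimates then show inductively that $V_\epsilon$ and $\Phi_\epsilon$ are smooth. With $\varphi=(|\Phi_\epsilon|^2-1)_+$, identity \eqref{eq:norm} gives
\[
\frac12\int_{\Sigma/\G}|d\varphi|^2dv_g+\frac1\epsilon\,\M(|\Phi_\epsilon|^2\varphi^2)\leq0 .
\]
Thus $\varphi=0$, and $0\leq V_\epsilon\leq1/\epsilon$. Finally, for every $V\in\cV$ with $N(V)\leq t$,
\[
\cL(t)\geq\M(V_\epsilon)\geq\M(V)-\tfrac\epsilon2\M(V^2).
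\]
Letting $\epsilon\to0$ proves the remaining two claims.
\end{proof}

\subsection{Bounds and regularity away from atoms}

\begin{lemma}\label{lem:bounded}
Let $\Phi_n$ be smooth eigenmaps of $V_n$ satisfying \eqref{eq:GL} with parameters $\epsilon_n>0$, and let $V_nm\to\mu$ weakly$^*$. If $p\in Z$ and $\mu(\{p\})=0$, then the $V_n$ are uniformly bounded near $p$.
\end{lemma}

\begin{proof}
Let $j=\dim Z$. Work in a conformal coordinate $z=x+iy$ with $g=\rho^2|dz|^2$, rescaled so that $\rho(p)=1$. Suppose that $V_n(q_n)\to\infty$ along a subsequence, with $q_n\to p$. Choose $\varrho_n\to0$ such that $\varrho_nV_n(q_n)^{1/j}\to\infty$. Let $p_n$ maximize $(\varrho_n-|z-q_n|)V_n(z)^{1/j}$ over the points of $Z$ with $|z-q_n|\leq\varrho_n$.

Put $r_n=V_n(p_n)^{-1/j}$. Replace $\Phi_n$, $V_n$ and $\epsilon_n$ by $\Phi_n(p_n+r_nz)$, $r_n^jV_n(p_n+r_nz)$ and $r_n^{-j}\epsilon_n$, keeping the notation. Then \eqref{eq:GL} still holds, $V_n(0)=1$, and $V_n\leq4$ on balls with radii tending to infinity. The rescaled factors $\rho_n$ tend to $1$. Since $\mu(\{p\})=0$, we have $V_n\to0$ in $L^1_{loc}$.

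By the estimates of Section~\ref{sec:eigenmaps}, any sequence of components $\Phi_n^{a_n}$ subconverges in $C^1_{loc}$ if $j=2$, and in every $C^{0,\alpha}_{loc}$ if $j=1$. The limit is a bounded harmonic function on the plane, or on the half-plane with zero Neumann data. It is therefore constant. As the $a_n$ are arbitrary, $d\Phi_n\to0$ in $L^\infty_{loc}$ if $j=2$. If $j=1$, the local H\"older seminorms of $\Phi_n$ tend to $0$, and \eqref{eq:gradient} gives $d\Phi_n\to0$ in every $L^q_{loc}$, $q<\infty$.

Let $w_n=1-|\Phi_n|^2\geq0$. Then $w_n(0)=\epsilon_n$, and $w_n-\epsilon_n\to0$ locally uniformly. If $\epsilon_n$ stayed away from $0$ along a subsequence, then $V_n=w_n/\epsilon_n$ would tend to $1$, which is impossible. So $w_n\to0$ locally uniformly. Below, $\Delta$ is the nonnegative Euclidean Laplacian, $n$ is large, and $\delta_n\to0$ is a suitable positive sequence.

\textbf{The case $\partial\Sigma=\varnothing$.} We have $\Delta w_n+2\rho_n^2|\Phi_n|^2w_n/\epsilon_n=2|d\Phi_n|^2$. On the unit disk, this gives
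\[
\Delta w_n+w_n/\epsilon_n\leq\delta_n,\qquad w_n\leq\delta_n .
\]
The function $\delta_n(|z|^2+5\epsilon_n)$ is a supersolution that dominates $w_n$ on the unit circle. Hence $\epsilon_n=w_n(0)\leq5\delta_n\epsilon_n$, a contradiction.

\textbf{The case $\partial\Sigma\neq\varnothing$.} Now $\Delta w_n=2|d\Phi_n|^2$, and $-\partial_yw_n=-2\rho_n|\Phi_n|^2w_n/\epsilon_n\leq-w_n/\epsilon_n$ on $[-1,1]$. Let $v_n\geq0$ solve $\Delta v_n=2|d\Phi_n|^2$ in the half-disk of radius $2$ with zero boundary values. By the $W^{2,q}$ estimate, $v_n\to0$ in $C^1$ on the closed unit half-disk. There $u_n=w_n-v_n$ is harmonic, $u_n\leq\delta_n$, and
\[
-\partial_yu_n+u_n/\epsilon_n\leq\delta_n\qquad\text{on }[-1,1].
\]
The harmonic function $\beta_n=\delta_n(x^2-y^2+2y+3\epsilon_n)$ satisfies the opposite inequality on $[-1,1]$, and $\beta_n\geq\delta_n$ on the upper unit semicircle. The maximum principle gives $\epsilon_n=u_n(0)\leq3\delta_n\epsilon_n$, again a contradiction.
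\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $V\in\cV$ be bounded, with $N(V)\leq t$ and $\M(V)=\cL(t)$. If $\partial\Sigma=\varnothing$, then $V=|d\Phi|_g^2$ for a smooth equivariant harmonic map $\Phi\colon\Sigma\to\Sph(\cH)$. Otherwise $V=|\partial_\nu\Phi|$ for a smooth equivariant free boundary harmonic map $\Phi\colon\Sigma\to\mathbb B(\cH)$, and $V>0$ unless $\Phi$ is constant. In both cases $\M(V)=\int_{\Sigma/\G}|d\Phi|^2dv_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:signed} and Lemma~\ref{lem:multiplier} with $f=1$, there is an eigenmap with $|\Phi|=1$ on $Z$. The last assertion is \eqref{eq:norm} with $\varphi=1$.

If $\partial\Sigma=\varnothing$, then \eqref{eq:norm} gives $V=|d\Phi|^2$. Since $\Phi\in C^{1,\alpha}$ solves $\Delta\Phi=|d\Phi|^2\Phi$, it is smooth.

In the boundary case, $|\Phi|^2$ solves $\Delta|\Phi|^2=-2|d\Phi|^2\in L^q_{loc}$ with boundary value $1$. So $|\Phi|^2\in W^{2,q}_{loc}$ for all finite $q$, and \eqref{eq:norm} gives $V=\frac12\partial_\nu|\Phi|^2\in C^{0,\alpha}$. If $V\in C^{k,\alpha}$, the condition $\partial_\nu\Phi=V\Phi$ gives $\Phi\in C^{k+1,\alpha}$. The Dirichlet problem then gives $|\Phi|^2\in C^{k+2,\alpha}$, and hence $V\in C^{k+1,\alpha}$. Thus $\Phi$ is smooth. Positivity of $V$ follows from Hopf's lemma.
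\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:steklov}}

Finiteness of $\cL(t)$ is Corollary~\ref{cor:finite}.

\subsubsection{Lower bound}

This is an equivariant form of the usual attachment of spheres or disks \cite{CE03,Vin25a}. It suffices to prove, for $p\in Z$ and $t\geq0$, that
\begin{equation}\label{eq:glue}
\cL\bigl(t+|\G_p|^{-1}\bigr)\geq\cL(t)+\kappa|\G_p|^{-1}.
\end{equation}
Let $X$ be the Riemann sphere, or its closed upper half in the boundary case. For $a>0$, let $\nu_a$ be the measure $8a^2(a^2+|z|^2)^{-2}dx\,dy$ on $X$, respectively $2a(a^2+x^2)^{-1}dx$ on $\partial X$. It has mass $\kappa$, and the form $Q_{\nu_a}(u)=\int_X|du|^2-\int u^2d\nu_a$ has index $1$.

Take a bounded $V\geq0$ with $N(V)\leq t$ and a small $r>0$, and set $\theta=\tanh\log(1/r)$. Define a bounded invariant potential $W$ by
\[
W=\theta V\ \text{ outside }\G B_r,\qquad W=0\ \text{ on }B_r\setminus B_{r^3},\qquad Wm=\theta\nu_a\ \text{ on }B_{r^3}.
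\]
For $u\in H^1(\Sigma)$, let $Tu$ be its harmonic replacement in $\G B_r$. Let $T_pu\in H^1(X)$ equal $u$ on $B_{r^3}$ and be harmonic elsewhere. In the boundary case, both are defined after even reflection. Define $T_q$ for $q\in\G p$ by translation.

By Fourier series, the energy of a function on an annulus whose radii have ratio $r$ is at least $\theta$ times the energy of the harmonic extension to a disk of either of its boundary traces. Apply this on $B_r\setminus B_{r^2}$ and on $B_{r^2}\setminus B_{r^3}$ to get
\[
Q_W(u)\geq\theta Q_V(Tu)+\theta\sum_{q\in\G p}Q_{\nu_a}(T_qu).
\]
Lemma~\ref{lem:index}(2) gives $N(W)\leq t+|\G_p|^{-1}$. As $a\to0$ and then $r\to0$, we have $\M(W)\to\M(V)+\kappa|\G_p|^{-1}$. This proves \eqref{eq:glue}.

\subsubsection{Upper bound}

Let $V_n$ be the potentials of Proposition~\ref{prop:sequence} for a sequence $\epsilon_n\to0$. Their masses are bounded, so we may assume that $V_nm\to\mu$ weakly$^*$. By Lemma~\ref{lem:bounded}, Proposition~\ref{prop:splitting} applies.

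If $\mu$ has an atom, that proposition gives $b\in\cB_\G(Z)$ with $0<b\leq t$ and $\cL(t)\leq\cL(t-b)+\kappa b$. Then \eqref{eq:gap}, respectively \eqref{eq:gap-steklov}, is an equality.

So if the inequality is strict, $\mu$ has no atoms. By Lemma~\ref{lem:bounded} and cocompactness, the $V_n$ are uniformly bounded. A weak limit $V$ is bounded, and it satisfies $N(V)\leq t$ and $\M(V)=\cL(t)>0$. Lemma~\ref{lem:harmonic} provides the map $\Phi$. The eigenvalue \eqref{eq:degenerate} of $V$ is at least $1$, and it cannot exceed $1$ because $\M(V)=\cL(t)$.

Finally, replace $\cH$ by the closed span of $\Phi(\Sigma)$. Then $a\mapsto a\cdot\Phi$ is injective. If $\Sigma$ is compact, it takes values in the finite-dimensional kernel of $Q_V$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The maximum in \eqref{eq:gap} or \eqref{eq:gap-steklov} is over the empty set, so we only need $\cL(t)>0$. For a constant $\lambda>0$ we have $Q_\lambda(u)\geq(1-C\lambda)\int|du|^2dv_g-C\lambda\int u^2dv_g$. The spectral projections of the (Neumann) Laplacian on bounded intervals have finite $\G$-trace. Its $L^2$ kernel is trivial, since $\Sigma$ has infinite area. Hence $N(\lambda)\to0$ as $\lambda\to0$, and small positive constants are admissible in \eqref{eq:L}.
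\end{proof}

\section{Proofs of applications}

\subsection{On the index of harmonic maps from \texorpdfstring{$\R^2$}{the plane}}

Passing to the translation lattice $L\subset\G$ multiplies both sides of Theorem~\ref{thm:weyl} by $[\G:L]$. In this subsection we therefore assume $\G=L$.

Identify $\R^2$ with $\C$, and write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, so that $\Delta=-4\partial\bar\partial$. All function spaces are now complex, and the dot denotes the complex bilinear product on $\cH_\C$. Put $V=|d\Phi|^2$. Then
\begin{equation}\label{eq:harm}
\partial\Phi\cdot\bar\partial\Phi=\tfrac14V,\qquad\partial\bar\partial\Phi=-\tfrac14V\Phi .
\end{equation}
By equivariance, all derivatives of $\Phi$ are bounded.

Define an operator $A(z)$ on $\cH_\C$ by $Av=(v\cdot\bar\partial\Phi)\Phi$. Its adjoint is $A^*v=(v\cdot\Phi)\partial\Phi$. Thus $A^*Av=(v\cdot\bar\partial\Phi)\partial\Phi$ and $AA^*v=\frac14V(v\cdot\Phi)\Phi$. From \eqref{eq:harm},
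\begin{equation}\label{eq:A}
\partial A=\bar\partial(A^*)=A^*A-AA^* .
\end{equation}
Let $\cK=\ell^2(\{0,1,\dots\})\otimes\cH_\C$, and let $S\colon\mathbf e_k\mapsto\mathbf e_{k+1}$ be the shift on the first factor. Then $S^*S=1$ and $SS^*=1-\Pi$, where $\Pi$ is the projection onto $\mathbf e_0$. On $L^2(\C;\cK)$ consider the mutually adjoint operators
\[
D=\bar\partial+(1-S^*)A,\qquad D^*=-\partial+(1-S)A^*,
\]
both with domain $H^1$. Put $\psi=\mathbf e_0\otimes\partial\Phi$, and define $J\colon L^2(\C)\to L^2(\C;\cK)$ by $Ju=u\psi$. Note that
\begin{equation}\label{eq:QJ}
\tfrac14Q_V(u)=\|\bar\partial u\|^2-\|Ju\|^2 .
\end{equation}

\begin{lemma}\label{lem:algebra}
One has $DD^*-D^*D=JJ^*$ and $DJ=J\bar\partial$.
\end{lemma}

\begin{proof}
We have $(1-S^*)(1-S)=2-S-S^*$ and $(1-S)(1-S^*)=2-S-S^*-\Pi$. Therefore
\[
[D,D^*]=(1-S)\bar\partial(A^*)+(1-S^*)\partial A+(2-S-S^*)(AA^*-A^*A)+\Pi A^*A .
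\]
The first three terms cancel by \eqref{eq:A}, and $\Pi A^*A=JJ^*$. Since $S^*\mathbf e_0=0$, we also have $D\psi=\mathbf e_0\otimes(\bar\partial\partial\Phi+A\partial\Phi)$, which vanishes by \eqref{eq:harm}. This is the second identity.
\end{proof}

Let $H_0=D^*D$ and $H_1=DD^*=H_0+JJ^*$. For $0<s\leq1$, set
\[
R_i=(H_i+s)^{-1},\qquad R=(\tfrac14\Delta+s)^{-1},\qquad Y_i=\sqrt s\,J^*R_i .
\]
Each $H_i$ differs from $\frac14\Delta$ by a first order operator whose coefficients are bounded together with all derivatives. So $R_i$ maps the Sobolev space $H^k$ to $H^{k+2}$ for every integer $k$, and it preserves the Schwartz space. By Plancherel's theorem, the Dirac mass $\delta_p$ satisfies
\begin{equation}\label{eq:free}
s\|R\delta_p\|^2=\frac s{4\pi^2}\int_{\R^2}\frac{d\xi}{(|\xi|^2/4+s)^2}=\frac1\pi .
\end{equation}

The lattice acts on $L^2(\C;\cK)$ by translations combined with its representation on $\cH$, and all these operators are equivariant. Let $F$ be a period cell, and let $\tr T=\operatorname{Tr}(\1_FT\1_F)$ be the von Neumann trace. Since $\delta_p\in H^{-2}$, we can write
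\[
(Y_if)(p)=\langle f,y_i(p)\rangle,\qquad y_i(p)=\sqrt s\,R_i\bigl(\delta_p\,\psi(p)\bigr)\in L^2(\C;\cK),
\]
with $y_i$ bounded and continuous in $p$. Hence the $Y_i$ are Hilbert--Schmidt with respect to $\tr$, and
\begin{equation}\label{eq:HS}
\tr(Y_j^*Y_i)=\tr(Y_iY_j^*)=\int_F\langle y_j(p),y_i(p)\rangle\,dp .
\end{equation}

\begin{lemma}\label{lem:trace}
For every $s$, one has $\tr(Y_0Y_1^*)=\frac1{4\pi}\int_FV$.
\end{lemma}

\begin{proof}
Let $G=D^*R_1$ and $G'=-\partial R$. Multiplication by $z$ satisfies $[z,D]=0$ and $[z,D^*]=1$, so $[z,R_1]=-R_1DR_1$ on the Schwartz space. As $D^*R_1D=1-sR_0$, we get
\[
[z,G]=R_1-D^*R_1DR_1=sR_0R_1,\qquad[z,G']=sR^2 .
\]
The operator $R_1-R=-R(H_1-\frac14\Delta)R_1$ maps $H^{-1}$ to $H^2$. Consequently
\[
G-G'=(1-S)A^*R_1-\partial(R_1-R)\colon\ H^{-1}\to H^1
\]
is bounded.

Fix $p$, and let $f_\eta$ be a standard mollifier of radius $\eta$ at $p$, multiplied by the vector $\psi(p)$. The embedding $L^{8/7}\subset H^{-1}$ gives $\|f_\eta\|_{H^{-1}}=O(\eta^{-1/4})$. It also shows that $(z-p)f_\eta$ and $\overline{(z-p)}f_\eta$ are $O(\eta^{3/4})$ in $H^{-1}$. Therefore
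\[
\langle(sR_0R_1-sR^2)f_\eta,f_\eta\rangle=\langle[z-p,G-G']f_\eta,f_\eta\rangle=O(\eta^{1/2}).
\]
As $\eta\to0$, we have $f_\eta\to\delta_p\psi(p)$ in $H^{-2}$. Using \eqref{eq:free}, we obtain
\[
\langle y_1(p),y_0(p)\rangle=\frac{|\psi(p)|^2}\pi=\frac{V(p)}{4\pi}.
\]
Now integrate over $F$ and use \eqref{eq:HS}.
\end{proof}

Consider the nonnegative operators $B=J^*R_1J$ and $C=Y_1Y_1^*$ on $L^2(\C)$. They depend on $s$. Since $H_1\geq JJ^*$ and $J$ is bounded, we have $H_1+s\geq cJJ^*$ for some $c>1$. Hence $\|B\|<1$. Also,
\begin{equation}\label{eq:BC}
B=J^*R_1(H_0+JJ^*+s)R_1J\geq B^2+C,\qquad\text{so}\qquad C\leq B-B^2\leq1-B .
\end{equation}

\begin{lemma}\label{lem:small}
The kernel of $H_1$ is trivial, and $\tr C\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
The operators $\nabla_x=D-D^*$ and $\nabla_y=-i(D+D^*)$ define a unitary connection with $\nabla^*\nabla=2(H_0+H_1)$. Thus $H_1=\frac14\nabla^*\nabla+\frac12JJ^*$, where $JJ^*$ is a pointwise nonnegative endomorphism. Kato's inequality gives $|R_1f|\leq R|f|$ pointwise. By \eqref{eq:free},
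\begin{equation}\label{eq:sup}
\|\sqrt s\,R_1f\|_{L^\infty}\leq\pi^{-1/2}\|f\|_{L^2}.
\end{equation}
If $H_1f=0$, the left side is $s^{-1/2}\|f\|_{L^\infty}$ for every $s$, so $f=0$.

For any $f\in L^2$, the function $v=\sqrt s\,R_1f$ also satisfies $\|H_1v\|_{L^2}\leq\|f\|_{L^2}$. By \eqref{eq:sup} and the interior $H^2$ estimate on unit disks, $\|v\|_{C^{0,1/2}}\leq c\|f\|_{L^2}$ with $c$ independent of $s$. Hence $p\mapsto y_1(p)$ is bounded and H\"older continuous, uniformly in $s$.

Take $\varphi\in C_c^\infty(\C)$, and let $\nu$ be the spectral measure of $H_1$ for the vector $J\varphi$. For all $s$ we have $\int(\lambda+s)^{-1}d\nu=\langle B\varphi,\varphi\rangle\leq\|\varphi\|^2$. So $\int\lambda^{-1}d\nu<\infty$, and dominated convergence gives
\[
\Bigl\|\int\varphi(p)y_1(p)\,dp\Bigr\|^2=\|Y_1^*\varphi\|^2=\int\frac{s}{(\lambda+s)^2}\,d\nu(\lambda)\longrightarrow0 .
\]
Taking $\varphi$ to be a mollifier and using equicontinuity, we see that $y_1(p)\to0$ for every $p$. Thus $\tr C=\int_F\|y_1(p)\|^2dp\to0$.
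\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:weyl}}

Write $a=\frac1{4\pi}\int_FV$.

\textbf{The inequality $N(V)\geq a$.} The resolvent identity $R_0=R_1+R_1JJ^*R_0$ gives $Y_0=Y_1+BY_0$. So Lemma~\ref{lem:trace} reads
\[
a=\tr\bigl((1-B)^{-1}C\bigr)=\tr T,\qquad T=(1-B)^{-1/2}C(1-B)^{-1/2}.
\]
By \eqref{eq:BC}, $0\leq T\leq1$. Fix $\theta\in(0,1)$, and let $P_\theta$ be the spectral projection of $B$ for $(\theta,1)$. Then
\begin{equation}\label{eq:split}
a=\tr(P_\theta TP_\theta)+\tr\bigl((1-P_\theta)T(1-P_\theta)\bigr)\leq\tr P_\theta+\frac{\tr C}{1-\theta}.
\end{equation}

We claim that $\tr P_\theta\leq N(V/\theta)$. For $u\in H^1$, Lemma~\ref{lem:algebra} gives
\[
\langle B\bar\partial u,\bar\partial u\rangle=\langle D^*R_1D\,Ju,Ju\rangle\leq\|Ju\|^2 .
\]
Let $E_\pm\subset H^1$ be the spectral subspaces of $Q_{V/\theta}$. On $E_+$ we have $\|Ju\|^2\leq\theta\|\bar\partial u\|^2$. So the form of $\theta-B$ is nonnegative on the closure of $\bar\partial E_+$. By Lemma~\ref{lem:index}(1), $\tr P_\theta\leq\dim_L(\bar\partial E_+)^\perp$. The operator $\bar\partial\colon H^1\to L^2$ has dense range, so its adjoint maps $(\bar\partial E_+)^\perp$ injectively into $E_-$. This proves the claim.

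Let $s\to0$ in \eqref{eq:split}. Lemma~\ref{lem:small} gives $a\leq N(V/\theta)$ for every $\theta<1$, and hence $a\leq N(V+\delta)$ for every $\delta>0$. As $\delta\to0$, the finite numbers $N(V+\delta)$ decrease to $N(V)+\dim_L\ker(\Delta-V)$. By Thomas's theorem, a Schr\"odinger operator with a smooth periodic potential has no $L^2$ eigenfunctions \cite[Theorem~XIII.100]{RS78}. Thus $a\leq N(V)$.

\textbf{The inequality $N(V)\leq a$.} The operator $sR_0-sR_1=Y_1^*Y_0$ is nonnegative. Its trace is $a$, by \eqref{eq:HS} and Lemma~\ref{lem:trace}. Since $\ker H_1=0$, it converges strongly as $s\to0$ to the orthogonal projection $P$ onto $\ker D$. Fatou's lemma gives $\tr P\leq a$.

For $u\in H^1(\C)$ and $v\in H^1(\C;\cK)$, Lemma~\ref{lem:algebra} gives
\[
|\langle Ju,D^*v\rangle|=|\langle\bar\partial u,J^*v\rangle|\leq\|\bar\partial u\|\,\|D^*v\| .
\]
If $PJu=0$, then $Ju$ lies in the closure of the range of $D^*$, and therefore $\|Ju\|\leq\|\bar\partial u\|$. By \eqref{eq:QJ}, $Q_V\geq0$ on $\ker PJ$. Lemma~\ref{lem:index}(1) now yields $N(V)\leq\tr P\leq a$. \qed

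\subsection{On computations of \texorpdfstring{$\Lambda(t;\R^2;\G)$}{the planar suprema}}

\subsubsection{Proof of Theorem~\ref{thm:plane}}

Put $t'=\lfloor ht\rfloor/h$, the largest element of $\cB_\G(\R^2)$ not exceeding $t$. The flat metric has $N_g(\lambda)=\lambda\Area(\R^2/\G)/4\pi$, so $\overline\lambda(t,g_{\R^2})=4\pi t$. By \eqref{eq:gap},
\[
\Lambda(t)\geq4\pi(t-t')+8\pi t'=4\pi(t+t').
\]

For the opposite bound, let $b$ be the largest element of $\cB_\G(\R^2)\cap[0,t]$ with $\Lambda(t)=\Lambda(t-b)+8\pi b$. By maximality of $b$, either $\Lambda(t-b)=0$, or \eqref{eq:gap} is strict at the index $t-b$. In the second case, Theorems~\ref{thm:main} and~\ref{thm:weyl} give a harmonic map with
\[
\Lambda(t-b)=\int_{\R^2/\G}|d\Phi|^2=4\pi N(|d\Phi|^2)\leq4\pi(t-b).
\]
In both cases $\Lambda(t)\leq4\pi(t+b)\leq4\pi(t+t')$. This proves the formula, which in turn gives equality in \eqref{eq:gap} for $t\geq1/h$.

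Let $t>0$, and suppose that a bounded conformal factor $V$ attains the supremum. Scale it so that its eigenvalue \eqref{eq:degenerate} is $1$. By Lemma~\ref{lem:harmonic}, $V=|d\Phi|^2$ for a harmonic map. Then $4\pi(t+t')=\M(V)=4\pi N(V)\leq4\pi t$, so $t<1/h$. Conversely, let $0<t<1/h$, and let $\Phi$ be an equivariant harmonic map with $\M(|d\Phi|^2)=4\pi t$. Theorem~\ref{thm:weyl} gives $N(|d\Phi|^2)=t$, so $|d\Phi|^2g_{\R^2}$ is a maximizer. \qed

\subsubsection{Proof of Corollary~\ref{cor:ids}}

Take $\G=L$, so that $h=1$. The inequality and its sharpness follow from \eqref{eq:signed} and Theorem~\ref{thm:plane}. If a bounded $V$ gives equality, then Lemma~\ref{lem:harmonic} with $t=N(V)$ shows that $V=|d\Phi|^2$. For potentials of this form, Theorem~\ref{thm:weyl} shows that equality holds exactly when $\lfloor N\rfloor=0$. \qed

\subsubsection{Proof of Corollary~\ref{cor:tori}}

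Put $t_n=k_n/|G_n|$. Then $t_n\to t$ with $ht\notin\mathbb Z$, and we must show that
\[
\ell_n:=\Lambda_{k_n}(\mathbb T_n;G_n)/|G_n|\longrightarrow4\pi(t+t').
\]
The stabilizers of $G_n$ are isomorphic to those of $\G$, and $t_n>t'$ for large $n$. Inequality \eqref{eq:gap} on $\mathbb T_n$ and Weyl's law on a flat torus give $\liminf\ell_n\geq8\pi t'+4\pi(t-t')$.

For a $\G$-invariant potential $V$, let $N_n(V)$ be the index of $Q_V$ on $\mathbb T_n$ divided by $|G_n|$. Apply Proposition~\ref{prop:sequence} to $(\mathbb T_n,G_n)$ with $\epsilon$ small, and lift to the plane. This gives solutions $(V_n,\Phi_n)$ of \eqref{eq:GL} with $N_n(V_n)\leq t_n$ and $\M(V_n)\geq\ell_n-1/n$. By Remark~\ref{rem:quotients}, the masses are bounded. Pass to a subsequence that realizes $\limsup\ell_n$ and along which $V_nm$ converges weakly$^*$.

By Lemma~\ref{lem:bounded}, Proposition~\ref{prop:splitting} and Remark~\ref{rem:quotients}, there is $b\in\cB_\G(\R^2)$ with the following property. For every $\delta>0$, some bounded $W\geq0$ satisfies
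\[
\limsup\ell_n\leq\M(W)+8\pi b+\delta,\qquad N_n(W)\leq t_n-b\quad\text{for large }n .
\]
Let $\iota(\xi)$ be the number of negative eigenvalues of $\Delta-W$ on Bloch functions with character $\xi$ of $L$. This function is lower semicontinuous. Its average over all characters is $[\G:L]\,N(W)$, and its average over the characters trivial on $nL$ is $[\G:L]\,N_n(W)$. The latter characters equidistribute, so $N(W)\leq\liminf N_n(W)\leq t-b$. Hence
\[
\limsup\ell_n\leq\Lambda(t-b)+8\pi b\leq\Lambda(t)=4\pi(t+t'),
\]
as required. \qed

\appendix
\section{Bubbling analysis}

\subsection{The index of a concentrating measure}

Fix $p\in Z$ and a coordinate disk or half-disk $B_1$ as in Section~2.2.

\begin{lemma}\label{lem:cutoff}
For all $R\in(0,\frac14)$ and $\eta>0$, there is a radial Lipschitz function $0\leq\chi\leq1$, supported in $B_R$ and equal to $1$ on some $B_r$, such that
\[
\int_{B_1}|d(\chi'u)|^2\leq\int_{B_1}|du|^2+\eta\|u\|^2_{H^1(B_1)}
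\qquad\text{for }\chi'\in\{\chi,1-\chi\},\ u\in H^1(B_1).
\]
\end{lemma}

\begin{proof}
The Hardy--Leray inequality gives $\int_{B_{1/2}}u^2|z|^{-2}(\log|z|)^{-2}\leq C\|u\|_{H^1(B_1)}^2$. For a half-disk, use even reflection. Let $\chi$ be a piecewise linear function of $\log\log(1/|z|)$ with slope at most $\tau$. Then $\int|d\chi|^2u^2\leq C\tau^2\|u\|^2_{H^1(B_1)}$, and it suffices to take $\tau$ small.
\end{proof}

Let $\ind(V,B_R)$ be the ordinary index of $Q_V$ on the $H^1$ functions vanishing outside $B_R$. On the functions vanishing outside $\G B_R$, the form $Q_V$ has $\G$-index $\ind(V,B_R)/|\G_p|$.

\begin{lemma}\label{lem:local}
For all $R\in(0,\frac14)$ and $\delta\in(0,1)$, there is $r>0$ such that every bounded $V\geq0$ satisfies
\[
\ind(V,B_R)\geq\frac{1-\delta}\kappa\int_{B_r}V\,dm-\delta .
\]
\end{lemma}

\begin{proof}
Let $X=\Sph^2$, or $X=\mathbb D^2$ in the boundary case. Fix an integer $k\geq1/\delta$ and $k$ disjoint conformal copies of $\overline B_1$ in $X$. In the boundary case, their diameters are placed on $\partial X$. For $u\in H^1(X)$, let $u_1,\dots,u_k\in H^1(B_1)$ be its restrictions to the copies. By the Poincar\'e inequality on $X$ and Lemma~\ref{lem:cutoff}, we can choose $\chi$ and $r$, independently of $V$, so that
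\[
(1-\delta)\sum_i\int|d(\chi u_i)|^2\leq\int_X|du|^2\qquad\text{whenever $u$ has mean zero on }X .
\]
Let $\nu$ be the sum of the $k$ copies of the measure $(1-\delta)Vm|_{B_r}$. For $u$ with mean zero,
\[
\int_X|du|^2-\int u^2d\nu\geq(1-\delta)\sum_iQ_V(\chi u_i).
\]
So the form on the left has index at most $k\ind(V,B_R)+1$ on $H^1(X)$. By \eqref{eq:sharp}, that index is at least $k(1-\delta)\kappa^{-1}\int_{B_r}V\,dm$. Divide by $k$.
\end{proof}

\begin{corollary}\label{cor:finite}
There is a constant $C$ such that $\M(V)\leq C(N(V)+1)$ for all bounded invariant $V\geq0$.
\end{corollary}

\begin{proof}
Cover $Z\cap\supp\phi$ by finitely many of the sets $B_r$ given by Lemma~\ref{lem:local} with $\delta=\frac12$, and use $\ind(V,B_R)\leq|\G_p|N(V)$.
\end{proof}

\subsection{Splitting off the atoms}

\begin{proposition}\label{prop:splitting}
Let $V_n\geq0$ be invariant potentials in $L^\infty$ with $\sup_nN(V_n)<\infty$ and $V_nm\to\mu$ weakly$^*$. Suppose that the $V_n$ are uniformly bounded near each point that is not an atom of $\mu$. Then there is $b\in\cB_\G(Z)$, positive if $\mu$ has an atom, with the following property. For every $\delta>0$, some bounded invariant $W\geq0$ satisfies
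\[
\lim\M(V_n)\leq\M(W)+\kappa b+\delta,\qquad N(W)+b\leq N(V_n)\quad\text{for large }n .
\]
\end{proposition}

\begin{proof}
Let $p$ be an atom of mass $w$. For every $r$ we have $\liminf\int_{B_r}V_n\,dm\geq w$. The ordinary index is an integer, so Lemma~\ref{lem:local} gives, for each small $R$,
\begin{equation}\label{eq:atom}
\ind(V_n,B_R)\geq\lceil w/\kappa\rceil\qquad\text{for large }n .
\end{equation}
Contributions of distinct orbits to $N(V_n)$ add up, and the orders of the stabilizers are bounded. Hence the atoms form finitely many orbits $\G p_i$. Let $w_i=\mu(\{p_i\})$, and put $b=\sum_i\lceil w_i/\kappa\rceil/|\G_{p_i}|$. Away from the atoms, $\mu=Vm$ with $V$ locally bounded. Thus
\[
\lim\M(V_n)=\int\phi\,d\mu=\M(V)+\sum_i\frac{w_i}{|\G_{p_i}|}\leq\M(V)+\kappa b .
\]
If $V=0$, take $W=0$ and use \eqref{eq:atom}.

Otherwise, choose disjoint coordinate neighborhoods of the atoms, and let $K$ be the complement of the sets $B_R$ about them. Take $R$ small and $\theta$ close to $1$, so that $W=\theta V\1_K$ is nonzero and $\M(W)\geq\M(V)-\delta$. Let $\eta$ be the constant of \eqref{eq:absorb} for $V\1_K$ and $\theta$. Let $\chi$ be the invariant function formed by the cutoffs of Lemma~\ref{lem:cutoff} at the atoms, with parameter $\eta/2$.

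Since $V_n\1_K\rightharpoonup V\1_K$ in $\cV$, it follows from \eqref{eq:weak} and \eqref{eq:absorb} that, for large $n$,
\[
Q_{V_n}\bigl((1-\chi)u\bigr)\leq Q_{V_n\1_K}(u)+\frac\eta2\|u\|_{H^1}^2\leq Q_{V\1_K}(u)+\eta\|u\|_{H^1}^2\leq\frac2{1+\theta}Q_W(u).
\]
If $v\in H^1(\Sigma)$ vanishes outside the sets $B_r$ on which $\chi=1$, then
\[
Q_{V_n}\bigl((1-\chi)u+v\bigr)\leq\frac2{1+\theta}Q_W(u)+Q_{V_n}(v).
\]
By \eqref{eq:atom} for these $B_r$, the form on the right has $\G$-index at least $N(W)+b$ for large $n$. Lemma~\ref{lem:index}(2) completes the proof.
\end{proof}

\begin{remark}\label{rem:quotients}
Let $\G_n\subset\G$ be normal subgroups acting freely, and let $N_n$ be the $\G/\G_n$-index on $\Sigma/\G_n$. Lemma~\ref{lem:local} is local. The other inequalities between forms used above, including \eqref{eq:weak} and \eqref{eq:absorb}, come from summing an estimate on one compact domain over its translates. Summing over $\G/\G_n$ gives them on $\Sigma/\G_n$ with the same constants. Hence Corollary~\ref{cor:finite} holds for $N_n$ uniformly in $n$, and Proposition~\ref{prop:splitting} holds with $N_n(V_n)$ and $N_n(W)$ in place of $N(V_n)$ and $N(W)$.
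\end{remark}

\end{document}
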